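# The Chan–Ma–Suen simplicity criterion by linear interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Ma and Suen attach a rank two vector bundle on a degenerate Calabi–Yau surface to a tropical Lagrangian multi-section of class $\mathscr S_{n+1,n}$. Their main theorem says that this bundle is simple exactly when a certain graph has no minimal cycle. We give a shorter proof. Both implications come from one fact: a linear form can be prescribed freely at the coordinate points of a projective space, and is determined by its values there. We also compute the endomorphism algebra for every class $\mathscr S_{m,n}$.

## 1. Introduction

We work over $\mathbb C$, in the setting of [CMS, §6.1]. Let $B$ be a compact connected integral affine surface with singularities, with an elementary polyhedral decomposition $\mathscr P$. Let $X=X_0(B,\mathscr P,s)$ be the projective surface that Gross and Siebert [GS] associate with gluing data $s$.

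A rank two tropical Lagrangian multi-section $\mathbb L$ of class $\mathscr S_{m,n}$ is a double cover of $B$ carrying a multi-valued piecewise linear function. The cover is branched over a nonempty set $S$ of vertices. The integers $m>n$ specify the local model of the function at the ramification points. When a gluing obstruction vanishes, $\mathbb L$ and a choice of constants $\mathbf k_s$ define a rank two vector bundle
$$E=\mathcal E_0(\mathbb L,\mathbf k_s)$$
on $X$. A bundle is *simple* if its only endomorphisms are scalars.

Call a cell of $\mathscr P$ *unbranched* if none of its vertices lies in $S$. The graph $G_0(\mathbb L)$ consists of the unbranched vertices and edges. A *minimal cycle* is a cycle in this graph that bounds a 2-cell. Thus the minimal cycles are the boundaries of the unbranched 2-cells.

**Theorem A** ([CMS, Theorem 1.4 = Theorem 6.4]). *Let $\mathbb L\in\mathscr S_{n+1,n}$. For every choice of $s$ and $\mathbf k_s$ for which $E$ is defined, $E$ is simple if and only if $G_0(\mathbb L)$ has no minimal cycle.*

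### Previous work

The only proof of Theorem A that I know is the original one. Later papers extend the construction of the bundles [S2, S3] and study their mirror Lagrangians [OS, NS]. The original proof has three parts.

1. At a branch vertex, simplicity of the local bundle is derived from a computation of equivariant Chern classes and an appeal to Schwarzenberger's results on stability.
2. Given a nonzero traceless endomorphism, its diagonal part is shown to vanish by following a path to a branch vertex. Its off-diagonal part is nonzero at some torus-fixed point, which gives a minimal cycle.
3. Given a minimal cycle, one chooses a section on each component along the cycle. The discrepancies between these sections define a local system on the cycle. This local system is extended over the 2-cell by a second Čech construction and trivialized by contractibility. The sections are then rescaled and glued.

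### What is new

We prescribe an endomorphism by its values at the zero-dimensional strata of $X$, and then interpolate. Uniqueness of interpolation on a line forces the pieces to agree, so there are no discrepancies to correct. This removes the local system, its extension and the rescaling in part 3. Uniqueness of interpolation on a plane replaces part 2. Part 1 is replaced by the fact that a matrix preserving every line is scalar.

The proof occupies §§3–4. It uses only the definition of $E$ from [CMS], and no equivariant structures, Chern classes or stability. Looking at torus-fixed points, and the shape of the resulting endomorphism, are ideas already present in [CMS].

Section 5 is not needed for Theorem A. It rederives the smoothing corollary of [CMS] and proves the following refinement, which appears to be new.

**Theorem B.** *Let $\mathbb L\in\mathscr S_{m,n}$ and $d=m-n\ge1$. Let $u_j$ be the number of unbranched $j$-cells. Then $\operatorname{End}(E)=\mathbb C\cdot\mathrm{id}\oplus R$, where $R^2=0$ and*
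$$\dim R=u_2+(d-1)\,u_1+\binom{d-1}{2}u_0 .$$

For $d=1$ there is exactly one independent nonscalar endomorphism for each unbranched 2-cell. For $d\ge2$ the formula gives the simplicity criteria stated in [CMS, Remark 6.7].

## 2. The definition of the bundle

We recall what we need of the construction in [CMS, §§2, 5].

**Strata.** Since $\mathscr P$ is elementary, each cell $\rho$ gives a projective space $X_\rho$:

- a vertex $v$ gives a plane $X_v$;
- an edge $\tau$ gives a line $X_\tau$;
- a 2-cell $\sigma$ gives a point $p_\sigma$.

Each occurrence of $\rho$ as a face of $\rho'$ identifies $X_{\rho'}$ with a coordinate subspace of $X_\rho$. All coordinate subspaces arise in this way, and $X$ is obtained by gluing along these maps. We call the coordinate lines of a plane its *sides*. Cells may be glued to themselves; in that case the vertices and edges of a 2-cell mean those of the polygon before identification.

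**Gluing.** The bundle $E$ is glued from bundles $E_\rho$ on the $X_\rho$, which are its pullbacks to the strata. A local function on $X$ is a compatible family of local functions on the strata. Applying this to matrix entries in local frames gives:

> **(G)** An endomorphism $A$ of $E$ is the same as a family of endomorphisms $A_\rho$ of the $E_\rho$ that is compatible with restriction.

We write $E(p)$ for the fibre at a point $p$, and $A(p)$ for the value of $A$ there.

**The bundles on the planes.** If $v\notin S$, then $E_v$ is a sum of two line bundles. If $v\in S$, then $E_v$ is the bundle $E_{m,n}$ defined by the following transition matrices. Here $x_0,x_1,x_2$ are homogeneous coordinates, $d=m-n$, $y_i=x_i^d$, and $g_{ji}$ goes from the chart $U_i=\{x_i\ne0\}$ to $U_j$:

$$
\begin{gathered}
g_{10}=\Big(\frac{x_0}{x_1}\Big)^{n}\begin{pmatrix}-y_0/y_1&0\\-y_2/y_1&1\end{pmatrix},\qquad
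g_{21}=\Big(\frac{x_1}{x_2}\Big)^{n}\begin{pmatrix}1&-y_0/y_2\\0&-y_1/y_2\end{pmatrix},\\[4pt]
g_{02}=\Big(\frac{x_2}{x_0}\Big)^{n}\begin{pmatrix}-y_1/y_0&1\\-y_2/y_0&0\end{pmatrix}.
\end{gathered}\tag{1}
$$

These are the matrices $\tau'_{ji}$ of [CMS, §5], with $w_i^j=x_j/x_i$.

## 3. Two lemmas

**Lemma 1.**

(a) *If $v\in S$, then $E_v$ is simple.*

(b) *If $\rho$ is an edge, or a vertex outside $S$, then $E_\rho\cong\mathcal O(m)\oplus\mathcal O(n)$.*

*Proof.* Define a bundle $Q$ on $\mathbb P^2$ by
$$0\to\mathcal O(-d)\xrightarrow{(y_0,y_1,y_2)}\mathcal O^{3}\to Q\to0. \tag{2}$$
It is generated by sections $e_0,e_1,e_2$ with the relation $y_0e_0+y_1e_1+y_2e_2=0$. This relation shows that (1) gives the transition matrices of $Q(n)$ in the frames
$$x_0^n(e_1,e_2),\qquad x_1^n(e_0,e_2),\qquad x_2^n(e_0,e_1).$$
So $E_v\cong Q(n)$ for $v\in S$. (The parameters at $v$ may also be listed in the opposite order in [CMS]. The matrices $\tau^{sf}_{ji}\Theta_{ji}$ used then describe the same bundle, in the frames $x_0^n(e_2,-e_1)$, $x_1^n(-e_2,e_0)$, $x_2^n(e_1,-e_0)$.)

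(a) Since $H^0(\mathcal O(-d))=H^1(\mathcal O(-d))=0$, we have $H^0(Q)=\mathbb C^3$. An endomorphism of $Q$ acts on this space. It preserves the subspace of sections vanishing at any given point $x$, which is the line spanned by $(x_0^d,x_1^d,x_2^d)$. Every line in $\mathbb C^3$ has this form, so the action is scalar. The sections generate $Q$, so the endomorphism is scalar.

(b) On the side $x_i=0$ the relation does not involve $e_i$. Hence $Q$ restricts there to $(\mathcal O^2/\mathcal O(-d))\oplus\mathcal O=\mathcal O(d)\oplus\mathcal O$. So for $v\in S$, the bundle $E_v$ has splitting type $(m,n)$ on all three sides. For $v\notin S$, the split bundle $E_v$ has the same splitting type as its restriction to each side. Adjacent planes share a side, and $B$ is connected, so this type is always $(m,n)$. ∎

For $d=1$, sequence (2) is the Euler sequence, and (a) is the classical simplicity of $T_{\mathbb P^2}$. The relation of the tropical model to $T_{\mathbb P^2}$ is due to Suen [S1]. Presentations such as (2) for toric bundles go back to Kaneyama [K].

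Now let $V\cong\mathcal O(m)\oplus\mathcal O(n)$ on $\mathbb P^k$, with $k\ge1$. Its endomorphisms are the matrices
$$\begin{pmatrix}a&f\\0&b\end{pmatrix},\qquad a,b\in\mathbb C,\quad f\text{ a form of degree }d. \tag{3}$$
They all preserve the summand $F=\mathcal O(m)$. Hence the subbundle $F\subset V$ does not depend on the splitting, and its formation commutes with restriction to a line.

**Lemma 2 (interpolation).** *Suppose $d=1$, and let $p_0,\dots,p_k$ be the coordinate points of $\mathbb P^k$.*

(a) *An endomorphism of $V$ is determined by its values at $p_0,\dots,p_k$.*

(b) *Let $N_i\in\operatorname{End}(V(p_i))$ satisfy $\operatorname{im}N_i\subset F(p_i)\subset\ker N_i$ for each $i$. Then some endomorphism of $V$ has value $N_i$ at each $p_i$.*

*Proof.* Write $f=\sum c_ix_i$. In the frame $(x_i^{n+1},x_i^n)$, the value of (3) at $p_i$ is $\left(\begin{smallmatrix}a&c_i\\0&b\end{smallmatrix}\right)$. This gives (a). For (b), take $a=b=0$ and let $c_i$ be the upper right entry of $N_i$. ∎

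## 4. Proof of Theorem A

**Suppose there is no minimal cycle.** Then every 2-cell has a vertex in $S$. Let $A$ be an endomorphism of $E$. Its trace is a global function on $X$, hence constant. After subtracting a scalar we may assume that $A$ is traceless.

By Lemma 1(a), $A_v=0$ for all $v\in S$. Every point $p_\sigma$ lies on one of these planes, so $A(p_\sigma)=0$ for all $\sigma$. By Lemmas 1(b) and 2(a), $A$ also vanishes on the other planes. Thus $A=0$, and $E$ is simple.

**Suppose there is a minimal cycle.** Let $\sigma$ be an unbranched 2-cell, and put $p=p_\sigma$. By Lemma 1(b), each vertex and each edge of $\sigma$ gives a one-dimensional subspace $F(p)\subset E(p)$. A vertex and an adjacent edge give the same subspace, because $F$ commutes with restriction. So all these subspaces coincide. Choose $N\in\operatorname{End}(E(p))$ having this subspace as both kernel and image.

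Prescribe the value $N$ at $p$, and the value $0$ at every other point $p_{\sigma'}$. For each edge $\tau$ and each vertex $v\notin S$, Lemma 2(b) gives endomorphisms $A_\tau$ and $A_v$ with the prescribed values. For $v\in S$ the plane $X_v$ does not pass through $p$, so $A_v=0$ has the prescribed values.

If $X_\tau$ is a side of $X_v$, then $A_v|_{X_\tau}$ and $A_\tau$ have the same values at the two coordinate points. They are therefore equal, by Lemma 2(a). By (G) we obtain an endomorphism of $E$. Its value at $p$ is the nonzero nilpotent $N$, so $E$ is not simple. ∎

**Remark.** This argument applies to every rank two bundle on $X$ satisfying the conclusions of Lemma 1 with $m=n+1$. The gluing isomorphisms can be arbitrary, and $S$ can then be empty.

## 5. Complements

### Proof of Theorem B

Let $R$ be the space of traceless endomorphisms, so that $\operatorname{End}(E)=\mathbb C\cdot\mathrm{id}\oplus R$. Each unbranched cell $\rho$ has a line subbundle $F_\rho\subset E_\rho$. For a vertex or an edge it is $\mathcal O(m)$. For a 2-cell it is the common fibre found in §4, by an argument valid for every $d$. Put
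$$\mathcal N_\rho=\mathcal Hom(E_\rho/F_\rho,F_\rho)\cong\mathcal O_{X_\rho}(d),$$
viewed as a subbundle of $\mathcal End(E_\rho)$. For all other cells put $\mathcal N_\rho=0$.

Let $A\in R$. It vanishes on the branch planes, so the constant $\det A$ is zero. Hence $a=b=0$ in (3), and $A_\rho$ is a section of $\mathcal N_\rho$ for every $\rho$. By (G), $R$ is exactly the space of compatible families of such sections. In particular, $R^2=0$.

Choose such a family first on the points, then on the lines, then on the planes. If $\rho$ has a vertex in $S$, so does every cell containing $\rho$. The forced choice $A_\rho=0$ is then compatible with the earlier choices.

If $\rho$ is unbranched and $X_\rho=\mathbb P^k$, we must choose a form of degree $d$ with given compatible restrictions to the proper coordinate subspaces. These restrictions prescribe exactly the coefficients of the monomials that omit a variable. The coefficients of the $\binom{d-1}{k}$ monomials divisible by $x_0\cdots x_k$ are free. Summing over unbranched cells, with $k=2-\dim\rho$, gives the formula. ∎

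The last step is the usual monomial count for the Hilbert function of a Stanley–Reisner ring.

### Smoothing

In [CMS, Corollary 1.5], smoothability of the pair $(X,E)$ is deduced from Theorem A and [CM]. For completeness we give the deduction by standard obstruction theory. The following statement applies in particular to the polarized Gross–Siebert smoothing considered in [CMS].

**Corollary C.** *Assume the Calabi–Yau condition: $X$ is Gorenstein and $\omega_X\cong\mathcal O_X$. Let $\mathcal X$ be a flat formal deformation of $X$ over $\mathbb C[[t]]$ to which an ample line bundle $H$ extends. If $E$ is simple, then $E$ extends to a vector bundle on $\mathcal X$.*

*Proof.* Each finite-order truncation of $\mathcal X$ is projective, so by GAGA we may use the analytic topology.

We first extend $\det E$. Adjacent planes share a line, so $H$ has the same degree $h>0$ on all planes. Hence $M=(\det E)^h\otimes H^{-m-n}$ is trivial on every stratum. A nonzero vector in a fibre $M(x)$ extends as a constant section along each branch of each stratum through $x$. These sections glue to a frame near $x$. The ratio of two such frames is locally constant. So $M$ has locally constant transition functions, and therefore extends to $\mathcal X$.

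It follows that $(\det E)^h$ extends. Take the unique $h$-th roots of the extended transition functions that reduce modulo $t$ to those of $\det E$. By uniqueness they form a cocycle, which defines an extension $D$ of $\det E$.

The sheaf $\mathcal End_0E$ of traceless endomorphisms is self-dual. Serre duality and simplicity give
$$H^2(X,\mathcal End_0E)\cong H^0(X,\mathcal End_0E)^*=0.$$
Suppose $E$ has been extended modulo $t^k$, with determinant $D$. On a trivializing Stein cover, lift its transition matrices modulo $t^{k+1}$, keeping their determinants equal to the transition functions of $D$. The failure of the cocycle condition is $t^k$ times a Čech 2-cocycle with values in $\mathcal End_0E$. This cocycle is a coboundary, so the lifts can be corrected without changing their determinants. Induction on $k$ finishes the proof. ∎
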